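\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A short proof that random interlacement is a factor of i.i.d.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borb\'enyi, R\'ath and Rokob \cite{BRR23} proved that the labeled random interlacement point process on a transient transitive graph is a factor of i.i.d. We give a short proof of their theorem in full generality. Like them, we lengthen finite random walk trajectories using soft local times. We show that the length can be multiplied by an arbitrarily large factor in a single step, with the labels serving as heights and with an error that does not depend on the factor. Almost sure convergence then follows from one variance computation and the finiteness of the Green function. No heat kernel bound or structure theory of transitive graphs is needed.
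\end{abstract}

\section{Introduction}

\subsection{Random interlacements}

The random interlacement point process is a Poisson cloud of doubly infinite random walk trajectories. It was defined on $\Z^d$, $d\geq3$, in \cite{S10} and on transient weighted graphs in \cite{T09}. Its points are pairs $(w^*,t)$, where $w^*$ belongs to the space $W^*$ of doubly infinite transient trajectories modulo time-shift and $t\in\R_+$ is a label. Its intensity measure is $\nu\times\lambda$, where $\lambda$ is Lebesgue measure. The measure $\nu$ and the configuration space $\cM(W^*\times\R_+)$ are recalled in Section \ref{subsec_point_measures}.

\subsection{Factors of i.i.d.}

Let $\Gamma$ be the automorphism group of a graph $G=(V,E)$. It acts on trajectories vertex by vertex, leaving labels unchanged, and hence on point measures of labeled trajectories. It acts on families $\underline\eta=(\eta_x)_{x\in V}$ by $\varphi(\underline\eta)=(\eta_{\varphi^{-1}(x)})_{x\in V}$. A map that commutes with these actions is \emph{equivariant}. A \emph{factor of i.i.d.} is the image of an i.i.d.\ family $\underline\eta$ under an equivariant measurable map.

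\subsection{Statement of the result}

We give a new proof of the main theorem of \cite{BRR23}.

\begin{theorem}[Main result]\label{thm_main}
Let $G$ be an infinite simple graph that is connected, locally finite, transitive and transient. There are a probability space $(\Omega,\mathcal A,\vartheta)$ and a measurable map $\Phi:\Omega^V\to\cM(W^*\times\R_+)$ such that
\begin{enumerate}[(i)]
\item if $\underline\eta\sim\vartheta^{\otimes V}$, then $\Phi(\underline\eta)$ is a Poisson point process (PPP) with intensity measure $\nu\times\lambda$;
\item $\Phi(\varphi(\underline\eta))=\varphi(\Phi(\underline\eta))$ for all $\varphi\in\Gamma$ and all $\underline\eta\in\Omega^V$.
\end{enumerate}
\end{theorem}

We keep the overall plan of \cite{BRR23}. One starts from a PPP of walks of finite length, repeatedly joins them into longer walks by short bridges, and takes an almost sure limit. The walks to be joined are selected by the soft local time method of \cite{PT15}, and the number of walks left over is controlled by the variance of the soft local time. The proof becomes shorter because of three changes.

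\begin{enumerate}[(a)]
\item \emph{We join any number of walks at once.} In \cite{BRR23} the length is doubled at each step, so the errors must be summable over all dyadic scales. This is deduced from the bound $p_n(x,y)\leq Cn^{-3/2}$, which is derived there from the theorems of Gromov and Trofimov on polynomial growth and from isoperimetric estimates. Our error is uniform in the number of walks joined. We may therefore skip as many scales as we like, and transience alone is enough.

\item \emph{The labels are the heights of the soft local time.} Long walks are built in the order of their labels, and they use up the short walks from the lowest label upwards. This matches the labels automatically, on all of $\R_+$ at once. We need no unlabeled version of the model, no discretization of labels, and no substitute partners for unmatched walks.

\item \emph{We only keep track of how often each finite path is traversed.} These counts determine the interlacement, and joining walks cannot decrease them. So the only error to be estimated comes from the walks left over, and we need no metric on configurations of trajectories.
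\end{enumerate}

Besides the existence of $\nu$, we use only textbook facts about Poisson processes (see \cite{LP17}) and the Lusin--Souslin theorem.

\subsection{Related literature}

\subsubsection{Finite-length approximations}

The finite-length interlacements of \cite{BRR23} are a variant of the finitary random interlacements of \cite{B19}. Both papers prove convergence in law to random interlacements, and our Lemma \ref{lemma_conv_law} is a version of this known fact. The authors of \cite{BRR23} name the work \cite{SZ22} on the voter model as an influence on their strategy of taking an almost sure limit of factors.

On $\Z^d$, finite-length interlacements whose lengths have a large ratio are coupled in \cite{DGRST23}. In Theorem 1.1 of that paper the long walks cover a cloud of short walks started in a finite box, with gaps between consecutive short walks. It is observed there that this inclusion is the easier one, since the gaps can be ignored. Our Lemma \ref{lemma_coupling} is an equivariant, infinite-volume comparison in the same direction.

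\subsubsection{Soft local times in infinite volume}

In \cite{BRR23} the infinitely many soft local time moves are scheduled in rounds. We schedule them by label, and justify this by the standard count of decreasing chains used for graphical constructions of particle systems, which go back to \cite{H72}. The same count, with auxiliary uniform priorities, is used to schedule soft local time moves in \cite[Section 4]{HLPS26}. There, interlacements on $\Z^d$, $d\geq5$, are built by repeatedly joining walks in pairs, in order to study chemical distances.

\section{Setup and notation}

Section \ref{subsec_walks} concerns random walks and Section \ref{subsec_point_measures} defines our point processes. Section \ref{subsec_sampling} explains how random choices are made equivariantly. Throughout, $G$ is as in Theorem \ref{thm_main}, $d$ is its degree, $o$ is a fixed vertex and $a_+:=\max\{a,0\}$.

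\subsection{Trajectories and random walks}\label{subsec_walks}

For $T\geq1$, let $W_T$ be the set of nearest neighbour paths $w=(w(0),\dots,w(T))$ with $T$ steps, and let $W^\bullet:=\bigcup_{T\geq1}W_T$. Let $W$ be the set of nearest neighbour paths $w:\Z\to V$ that visit each vertex finitely often, with the $\sigma$-algebra generated by the coordinates. Its quotient by time-shifts, with the quotient $\sigma$-algebra, is $W^*$. We write $w[m,n]:=(w(m),\dots,w(n))$.

Under $P_x$, with expectation $E_x$, the process $X$ is a simple random walk from $x$. Put $p_n(x,y):=P_x(X(n)=y)$. This kernel is symmetric, so $\sum_xp_n(x,y)=1$, and transitivity gives $p_n(y,y)=p_n(o,o)$. Since the transition operator is a contraction of $\ell^2(V)$,
\begin{equation}\label{eq_monotone}
p_{2n}(o,o)=\|p_n(o,\cdot)\|_2^2\quad\text{is non-increasing in }n.
\end{equation}
Transience means that
\begin{equation}\label{eq_tail}
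g(L):=\sum_{n>L}p_n(o,o)\to0,\qquad L\to\infty.
\end{equation}
For a finite $K\subset V$ and $x\in K$, let $e_K^s(x):=P_x(X(n)\notin K\text{ for }1\leq n\leq s)$ and $e_K(x):=\lim_{s\to\infty}e_K^s(x)$.

\subsection{Point measures}\label{subsec_point_measures}

For $\mathcal S=W_T$ or $\mathcal S=W^*$, let $\cM(\mathcal S\times\R_+)$ be the set of point measures $\omega=\sum_i\delta_{(w_i,t_i)}$ on $\mathcal S\times\R_+$ such that, for every $x\in V$ and $u\in\R_+$, there are finitely many $i$ for which $w_i$ visits $x$ and $t_i\leq u$. Its $\sigma$-algebra is generated by the evaluation maps. Sums over $(w,t)\in\omega$ respect multiplicities.

\begin{definition}[Random interlacement point process]\label{def_RI}
Let $P_x^\pm$ be the law on $W$ of two independent simple random walks from $x$, one run forwards and one backwards in time. By \cite[Theorem 2.1]{T09} there is a unique $\sigma$-finite measure $\nu$ on $W^*$ whose restriction to the trajectories visiting $K$ is, for every finite $K\subset V$, the image under the quotient map of
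\[
\sum_{x\in K}P_x^\pm\big(\;\cdot\;\cap\{X(n)\notin K\text{ for all }n<0\}\big).
\]
We write $\cQ_\infty$ for the law of the PPP on $W^*\times\R_+$ with intensity measure $\nu\times\lambda$.
\end{definition}

\begin{definition}[Finite-length interlacements]\label{def_finite}
Let $\nu_T$ give mass $d^{-T}/T$ to each element of $W_T$. We write $\cQ_T$ for the law of the PPP on $W_T\times\R_+$ with intensity measure $\nu_T\times\lambda$.
\end{definition}

\noindent In words: the vertices carry independent Poisson processes of labels with rate $1/T$, and each label at $y$ is marked with an independent $T$-step random walk from $y$.

\subsection{Equivariant sampling}\label{subsec_sampling}

We take $\Omega:=(0,1)^{\N}$ and let $\vartheta$ be the product of uniform laws. Each vertex thus stores infinitely many independent uniform variables, and $\underline\eta$ can be split into countably many independent copies of itself.

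One stored variable suffices to sample a Poisson process of labels at a vertex. To sample paths, reserve one variable $U_x$ at each vertex $x$, and order the paths of any given length lexicographically by $(U_{w(0)},U_{w(1)},\dots)$. Given a finite nonempty set $A$ of such paths and another stored variable $U'$, select the $\lceil|A|U'\rceil$-th element of $A$. This rule commutes with automorphisms, and conditionally on $(U_x)_{x\in V}$ its outcome is uniform on $A$. In particular, $\cQ_T$ is the law of a factor of i.i.d.\ for every finite $T$.

Our constructions may fail on a measurable $\Gamma$-invariant null set of inputs, for instance because of ties. On that set we always let the output be the zero measure. Equivariance then holds for every input.

\section{Traversal counts}

In this section we introduce the observables through which we take limits. We check that they determine the interlacement and that they converge in law.

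\begin{definition}[Traversal counts]
For $\gamma\in W_\ell$ and a finite or infinite path $w$, let $n_\gamma(w)$ be the number of times $m$ with $w[m,m+\ell]=\gamma$. This is also well defined for $w\in W^*$. For a point measure $\omega$ as in Section \ref{subsec_point_measures}, let
\[
N_\gamma^u(\omega):=\sum_{(w,t)\in\omega}n_\gamma(w)\,\ind[t\leq u],
\qquad
N(\omega):=\big(N_\gamma^u(\omega)\big)_{\gamma\in W^\bullet,\;u\in\mathbb Q_+}.
\]
\end{definition}

All of these counts are finite. We view $N(\omega)$ as an element of $[0,\infty]^{W^\bullet\times\mathbb Q_+}$. The group $\Gamma$ acts on this space by permuting the paths $\gamma$, and $N$ is measurable and equivariant.

Let $\cM_0\subset\cM(W^*\times\R_+)$ consist of the point measures $\sum_i\delta_{(w_i,t_i)}$ whose labels $t_i$ are pairwise distinct. This set is measurable and $\Gamma$-invariant, and $\cQ_\infty(\cM_0)=1$ because $\lambda$ has no atoms.

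\begin{lemma}[Reconstruction from the counts]\label{lemma_reconstruction}
The map $N$ is injective on $\cM_0$. Moreover, $N(\cM_0)$ is a Borel set and the inverse $N^{-1}:N(\cM_0)\to\cM_0$ is measurable.
\end{lemma}

\begin{proof}
Let $\omega\in\cM_0$. Each function $u\mapsto N_\gamma^u(\omega)$ is a right-continuous step function that vanishes for $u<0$, so it is determined by $N(\omega)$. Given $t$, consider the set of $\gamma$ for which this function jumps at $t$. If $t$ is not a label, the set is empty. Otherwise it is the set of finite subpaths of the unique trajectory with label $t$. For injectivity it thus suffices to show that $w,w'\in W$ with the same finite subpaths differ by a time-shift.

Take a finite set $K$ that $w$ visits at least twice, and let $\gamma$ be the part of $w$ between its first and last visits to $K$. This is the unique longest subpath with both endpoints in $K$. Hence it is also the corresponding part of $w'$, and it occurs in $w'$ exactly once. Shift both paths so that $\gamma$ begins at time $0$. For large $m$ the path $w[-m,m]$ contains $\gamma$, so it can occur in $w'$ only as $w'[-m,m]$. Therefore $w=w'$.

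The Lusin--Souslin theorem \cite[Corollary 15.2]{K95} says that an injective Borel map between standard Borel spaces has a Borel image and a Borel inverse. It applies here. Indeed, enumerate $V$ and put time $0$ of each trajectory at its first visit to the lowest-numbered vertex in its range. This identifies $W^*$ with a Borel subset of $V^\Z$. So $W^*$ is standard Borel, and hence so are $\cM(W^*\times\R_+)$ and $\cM_0$.
\end{proof}

\begin{lemma}[The counts converge in law]\label{lemma_conv_law}
If $\cZ_T\sim\cQ_T$ and $\cZ_\infty\sim\cQ_\infty$, then the finite-dimensional distributions of $N(\cZ_T)$ converge to those of $N(\cZ_\infty)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Fix finitely many triples $(\gamma_i,u_i,c_i)$ with $c_i\geq0$. The Laplace functional of a PPP gives
\[
\E\Big[e^{-\sum_ic_iN_{\gamma_i}^{u_i}(\cZ_T)}\Big]=e^{-\int F\dd\nu_T},
\qquad
F(w):=\int_0^\infty\Big(1-e^{-\sum_ic_in_{\gamma_i}(w)\ind[t\leq u_i]}\Big)\dd t,
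\]
and likewise for $\cZ_\infty$ and $\nu$. So it is enough to show that $\int F\dd\nu_T\to\int F\dd\nu$.

Let $K$ be the set of vertices of the paths $\gamma_i$. The function $F$ is bounded, vanishes on paths that avoid $K$, and does not depend on the part of a path before its first visit to $K$. Decomposing according to the time $s$ and the place $x$ of this visit, and reversing the first $s$ steps, we get
\[
\int F\dd\nu_T=\sum_{x\in K}\frac1T\sum_{s=0}^Te_K^s(x)\,E_x\big[F(X[0,T-s])\big].
\]
The summands are bounded and tend to $e_K(x)E_x[F(X)]$ as $\min\{s,T-s\}\to\infty$. The right-hand side therefore tends to $\sum_{x\in K}e_K(x)E_x[F(X)]$, which equals $\int F\dd\nu$ by Definition \ref{def_RI}.
\end{proof}

\section{Main result follows from a one-sided coupling}

Here we state our only coupling result and derive Theorem \ref{thm_main} from it. The coupling itself is built in Section \ref{section_coupling}. Recall $g(L)$ from \eqref{eq_tail}.

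\begin{lemma}[Multiplying the length of finite-length interlacements]\label{lemma_coupling}
Let $T$ and $L$ be even positive integers and let $T'$ be a positive multiple of $T+L$. There is an equivariant measurable map
\[
\Psi:\cM(W_T\times\R_+)\times\Omega^V\longrightarrow\cM(W_{T'}\times\R_+)
\]
such that, if $\cZ\sim\cQ_T$ and $\underline\eta\sim\vartheta^{\otimes V}$ are independent and $\cZ':=\Psi(\cZ,\underline\eta)$, then
\begin{enumerate}[(i)]
\item $\cZ'\sim\cQ_{T'}$;
\item for all $\gamma\in W^\bullet$ and $u\in\R_+$,
\begin{equation}\label{eq_coupling}
\E\Big[\big(N_\gamma^u(\cZ)-N_\gamma^u(\cZ')\big)_+\Big]\leq u\,\frac LT+2\sqrt{u\,\frac TL\,g(L)}.
\end{equation}
\end{enumerate}
\end{lemma}

\noindent The point is that the bound \eqref{eq_coupling} does not depend on $T'$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
By \eqref{eq_tail} we can choose even positive integers $L_1,L_2,\dots$ recursively so that, with $T_n:=2^nL_n$,
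\[
g(L_n)\leq8^{-n}\qquad\text{and}\qquad T_n+L_n\text{ divides }L_{n+1}.
\]
Split $\underline\eta$ into independent copies $\underline\eta^0,\underline\eta^1,\dots$. Sample $\cZ^1\sim\cQ_{T_1}$ from $\underline\eta^0$ as in Section \ref{subsec_sampling}. Obtain $\cZ^{n+1}$ from $(\cZ^n,\underline\eta^n)$ by applying Lemma \ref{lemma_coupling} with $(T,L,T')=(T_n,L_n,T_{n+1})$. Each $\cZ^n$ is then an equivariant measurable function of $\underline\eta$ with law $\cQ_{T_n}$, and \eqref{eq_coupling} gives
\[
\E\sum_{n\geq1}\big(N_\gamma^u(\cZ^n)-N_\gamma^u(\cZ^{n+1})\big)_+\leq\sum_{n\geq1}\big(u+2\sqrt u\big)2^{-n}<\infty.
\]
So almost surely each of the countably many integer sequences $(N_\gamma^u(\cZ^n))_{n\geq1}$, with $\gamma\in W^\bullet$ and $u\in\mathbb Q_+$, is eventually non-decreasing. Hence $Y:=\lim_nN(\cZ^n)$ exists almost surely in $[0,\infty]^{W^\bullet\times\mathbb Q_+}$.

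By Lemma \ref{lemma_conv_law}, $Y$ has the law of $N(\cZ_\infty)$, where $\cZ_\infty\sim\cQ_\infty$. In particular $Y\in N(\cM_0)$ almost surely. Define $\Phi(\underline\eta):=N^{-1}(Y)$ if $Y$ exists and lies in $N(\cM_0)$, and $\Phi(\underline\eta):=0$ otherwise. By Lemma \ref{lemma_reconstruction}, $\Phi$ is measurable and $\Phi(\underline\eta)$ has the law of $N^{-1}(N(\cZ_\infty))=\cZ_\infty$. Finally, $\Phi$ is equivariant, because $N$ and the maps $\underline\eta\mapsto\cZ^n$ are equivariant and $\cM_0$ is invariant.
\end{proof}

\section{Multiplying the length of finite-length interlacements}\label{section_coupling}

This section proves Lemma \ref{lemma_coupling}. Put $S:=T+L$ and $k:=T'/S$, and call the points $(w,t)$ of $\cZ$ \emph{pieces}. Each path of $\cZ'$ will consist of $k$ \emph{blocks}, and each block of an $L$-step bridge followed by the path of a piece. Section \ref{subsec_move} produces one block, Section \ref{subsec_construction} builds $\cZ'$, and Section \ref{subsec_bounds} shows that few pieces are left over.

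\subsection{Producing one block using the soft local time method}\label{subsec_move}

We record which pieces have been used by a height function $h:V\to\R_+$. A piece $(w,t)$ is \emph{unused} if $t>h(w(0))$. Let
\[
\cZ^h:=\sum_{(w,t)\in\cZ}\ind[t>h(w(0))]\,\delta_{(w,\,t-h(w(0)))}
\]
be the point measure of unused pieces, with labels measured from $h$.

\begin{definition}[A move from $x$]\label{def_move}
Given $h$ and $x\in V$, let $\tau_y$ be the smallest label in $\cZ^h$ of a path starting at $y$. Put
\[
\xi:=\min_{y\,:\,p_L(x,y)>0}\frac{\tau_y}{Tp_L(x,y)},
\qquad
h':=h+T\xi\,p_L(x,\cdot),
\]
and let $y_*$ be the minimizer. (The move fails unless the minimum is finite and the minimizer is unique.) The move replaces $h$ by $h'$. This uses exactly one new piece, which starts at $y_*$. The \emph{block} of the move is a uniformly chosen $L$-step path from $x$ to $y_*$, called the bridge, followed by the path of this piece.
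\end{definition}

The next lemma is essentially a special case of \cite[Proposition 4.1]{PT15}. We include its short proof.

\begin{lemma}[Law of a move]\label{lemma_move}
Suppose that $h$ and $x$ are measurable with respect to a $\sigma$-algebra $\cF$, that $\cZ^h\sim\cQ_T$ given $\cF$, and that the bridge is chosen with fresh randomness. Then the move almost surely succeeds. Given $\cF$, the variable $\xi$, the block and $\cZ^{h'}$ are independent, $\xi\sim\mathrm{EXP}(1)$, the block is an $S$-step simple random walk from $x$, and $\cZ^{h'}\sim\cQ_T$.
\end{lemma}

\begin{proof}
Condition on $\cF$. The finitely many variables $\tau_y/(Tp_L(x,y))$ are independent and exponential, with rates $p_L(x,y)$ that add up to $1$. So the minimizer is almost surely unique, and $\xi\sim\mathrm{EXP}(1)$ and $y_*\sim p_L(x,\cdot)$ are independent.

Now condition also on $(\xi,y_*)$. By the memoryless property, the residual gaps $\tau_y-T\xi p_L(x,y)$, $y\neq y_*$, are independent with law $\mathrm{EXP}(1/T)$. The conditioning affects neither the later gaps between labels nor the walks attached to the labels. Hence the path of the used piece is a $T$-step random walk from $y_*$ and, independently of it, $\cZ^{h'}\sim\cQ_T$. Finally, a uniform $L$-step path from $x$ to an endpoint with law $p_L(x,\cdot)$ is an $L$-step random walk from $x$.
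\end{proof}

\subsection{Building the long trajectories}\label{subsec_construction}

Use $\underline\eta$ to sample a Poisson process of labels with rate $1/T'$ at each vertex. We call the resulting points $(z,s)\in V\times\R_+$ \emph{seeds}. Their labels are almost surely distinct.

To \emph{grow} the seed $(z,s)$ means to make $k$ consecutive moves, the first from $z$ and each later one from the endpoint of the previous block. The $k$ blocks form a path in $W_{T'}$, to which we give the label $s$. Bridges are chosen as in Section \ref{subsec_sampling}, with a separate variable stored at $z$ reserved for the $j$-th move of the $m$-th lowest seed at $z$, for every $j$ and $m$. Growing $(z,s)$ reads and changes the height function only within distance $T'$ of $z$.

We want to start from $h\equiv0$ and grow the seeds in the order of their labels. There is no first seed, but only the order of nearby seeds matters. Call $(z',s')$ a \emph{parent} of $(z,s)$ if $s'<s$ and $z'$ is within distance $2T'$ of $z$. The \emph{ancestors} of a seed are its parents, their parents, and so on.

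\begin{claim}[Finitely many ancestors]\label{claim_ancestors}
Almost surely, every seed has finitely many ancestors.
\end{claim}

\begin{proof}
Fix $z\in V$ and $u\in\N$, and let $b$ be the volume of a ball of radius $2T'$. Consider sequences of $n$ seeds in which the first is at $z$ with label at most $u$, and each later one is a parent of the one before. Their labels decrease, so the expected number of such sequences is $b^{n-1}(u/T')^n/n!$, which tends to $0$. Almost surely, then, there is an $n$ for which no such sequence exists. All ancestors of the seeds in $\{z\}\times[0,u]$ therefore lie in a finite ball and have labels at most $u$, and there are only finitely many such seeds.
\end{proof}

Call a set of seeds \emph{closed} if it contains the parents of its members. Call an enumeration of the seeds \emph{admissible} if each seed comes after its parents. By Claim \ref{claim_ancestors} the seeds can be exhausted by finite closed sets $A_1\subseteq A_2\subseteq\cdots$, chosen as measurable functions of the seeds. Listing $A_1$, then $A_2\setminus A_1$, and so on, each by increasing label, gives an admissible enumeration. Any finite closed set can serve as $A_1$.

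Starting from $h\equiv0$, grow the seeds one after another in an admissible enumeration. Let $\cZ'=\Psi(\cZ,\underline\eta)$ be the point measure of the labeled paths so obtained.

\begin{proof}[Proof of equivariance and of Lemma \ref{lemma_coupling}(i)]
Consider a seed $(z,s)$. Any other seed that changes the heights within distance $T'$ of $z$ either is a parent of $(z,s)$ or has $(z,s)$ as a parent. So in every admissible enumeration, the heights that $(z,s)$ finds in this ball are the sums of the increments made by its parents. By induction on the number of ancestors, the moves of each seed are the same in all admissible enumerations, and so is the event that some move fails. Automorphisms preserve admissibility and commute with the rule for a move. Hence $\Psi$ is equivariant. It is measurable because the enumeration can be chosen measurably.

Next, condition on the seeds and on the variables $(U_x)_{x\in V}$ of Section \ref{subsec_sampling}. This fixes the enumeration and leaves the law of $\cZ$ unchanged. Apply Lemma \ref{lemma_move} to the moves one by one, each time adding $\xi$ and the block to $\cF$. We find that almost surely no move fails, and that the following two statements hold.
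\begin{enumerate}[(P1)]
\item Given the seeds, the data $(X,\xi_0,\dots,\xi_{k-1})$ produced by different seeds are independent. For a seed at $z$, the path $X$ is a $T'$-step random walk from $z$, and the values $\xi_0,\dots,\xi_{k-1}$ of $\xi$ in its $k$ moves are i.i.d.\ $\mathrm{EXP}(1)$ and independent of $X$.
\item Let $h$ be the height function after a finite number of moves, where this number depends only on the seeds. Then $\cZ^h\sim\cQ_T$ given $h$.
\end{enumerate}
By (P1) and the description following Definition \ref{def_finite}, we have $\cZ'\sim\cQ_{T'}$.
\end{proof}

\subsection{Bounding the contribution of unused pieces}\label{subsec_bounds}

Fix $u\in\R_+$ and let $h_u(y)$ be the total height added at $y$ by the seeds with label at most $u$:
\begin{equation}\label{eq_height}
h_u(y):=\sum_{\text{seeds }(z,s),\ s\leq u}\ T\sum_{j=0}^{k-1}\xi_j\,p_L(X(jS),y).
\end{equation}
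Here $X$ and the $\xi_j$ are the data of the seed $(z,s)$. We first show that $h_u(y)$ is close to $u$, uniformly in $k$.

\begin{lemma}[Mean and variance of the height]\label{lemma_variance}
For every $y\in V$,
\[
\E[h_u(y)]=u\,\frac TS,\qquad\Var(h_u(y))\leq4u\,\frac TL\,g(L).
\]
\end{lemma}

\begin{proof}
By (P1), the right-hand side of \eqref{eq_height} is a sum over an independently marked PPP with $u/(kS)$ points per vertex on average. By Campbell's formulas, its mean and variance are the integrals of the summand and of its square against the intensity measure. Since $\sum_zP_z(X(iS)=x)=1$ for all $x$, we have $\sum_zE_z[p_L(X(iS),y)]=1$. The mean is thus $\frac u{kS}\cdot Tk=uT/S$.

Put $a_m:=p_{2L+mS}(o,o)$. For $i\leq j$, the Markov property and symmetry give
\[
\sum_zE_z\big[p_L(X(iS),y)\,p_L(X(jS),y)\big]
=\sum_{x,x'}p_L(y,x)\,p_{(j-i)S}(x,x')\,p_L(x',y)=a_{j-i}.
\]
As $\E[\xi_i\xi_j]=1+\ind[i=j]$ and $T\leq S$, we obtain
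\[
\Var(h_u(y))=\frac{uT^2}{kS}\cdot2\sum_{0\leq i\leq j<k}a_{j-i}\leq2uT\sum_{m\geq0}a_m.
\]
Both $L$ and $S$ are even. So by \eqref{eq_monotone}, $a_m\leq p_n(o,o)$ for each of the $L/2$ even integers $n$ in the interval $(L+mS,\,2L+mS]$. These intervals are disjoint, whence $\sum_ma_m\leq2g(L)/L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_coupling}(ii)]
Write $\varepsilon$ for the right-hand side of \eqref{eq_coupling} and fix $y\in V$. By Lemma \ref{lemma_variance} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_deficit}
\E\big[(u-h_u(y))_+\big]\leq u\,\frac LS+\sqrt{\Var(h_u(y))}\leq\varepsilon.
\end{equation}

Take the seeds within distance $T'$ of $y$ that have label at most $u$, together with their ancestors. They form a finite closed set, all of whose labels are at most $u$. Since the enumeration does not affect the outcome, we may grow these seeds first. Once they are grown, the height at $y$ is exactly $h_u(y)$. This has two consequences.

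First, every piece $(w,t)$ with $w(0)=y$ and $t\leq h_u(y)$ lies in a block of a path of $\cZ'$ with label at most $u$. This holds for every $y$, and distinct pieces lie in distinct blocks. The traversals of $\gamma$ by all such pieces are therefore counted in $N_\gamma^u(\cZ')$, and so
\begin{equation}\label{eq_loss}
\big(N_\gamma^u(\cZ)-N_\gamma^u(\cZ')\big)_+\leq\sum_{y\in V}D_y,
\qquad
D_y:=\sum_{(w,t)\in\cZ}n_\gamma(w)\,\ind[w(0)=y,\ h_u(y)<t\leq u].
\end{equation}

Second, (P2) shows that given $h_u(y)$, the pieces that start at $y$ and have labels above $h_u(y)$ still form a PPP with their original intensity. Hence
\[
\E[D_y]=\E\big[(u-h_u(y))_+\big]\int n_\gamma(w)\,\ind[w(0)=y]\dd\nu_T(w).
\]
Let $\ell\geq1$ be the number of steps of $\gamma$. Summing over $y$ and using \eqref{eq_deficit}, we get
\[
\sum_{y\in V}\E[D_y]\leq\varepsilon\int n_\gamma\dd\nu_T=\varepsilon\cdot\frac{(T-\ell+1)_+}{T}\,d^{-\ell}\leq\varepsilon.
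\]
Together with \eqref{eq_loss}, this proves \eqref{eq_coupling}. Lemma \ref{lemma_coupling} follows, and with it Theorem \ref{thm_main}.
\end{proof}

\end{document}
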